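\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{hypo}{Hypothesis}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}\newcommand{\f}{\varphi}\newcommand{\la}{\lambda}\newcommand{\s}{\sigma}
\newcommand{\FF}{\mathcal F}\newcommand{\CC}{\mathcal C}\newcommand{\Sy}{\mathcal S}\newcommand{\WW}{\mathcal W}
\newcommand{\Op}{\operatorname{Op}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\ee}{\mathtt e}

\begin{document}
\title{\bf KAM for derivative and quasi-linear Hamiltonian NLS\\ on flat tori of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
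We construct small, smooth, linearly stable solutions of forced Hamiltonian Schr\"odinger equations with derivatives in the nonlinearity, on every flat torus of every dimension $n$. The result covers Hamiltonian nonlinearities with one derivative, and a class of quasi-linear ones that contains the Landau--Lifshitz equation. The forcing is time periodic in a uniformly moving frame, so the solutions have up to $n+1$ frequencies. We also prove a Lyapunov centre theorem in the autonomous case. The proof decouples the dyadic frequency scales of the linearized operator and never diagonalizes it within a scale.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Two difficulties have shaped KAM theory for Hamiltonian PDEs: derivatives in the nonlinearity, and multiple eigenvalues. In one space dimension, unbounded perturbations of lower order were treated in \cite{Ku,LY}. Quasi-linear ones became accessible through the regularization method of \cite{IPT,BBM,FP}. Feola \cite{F} dealt with both difficulties together, for the forced quasi-linear Hamiltonian NLS on the circle, where eigenvalues are double.

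On $\T^n$ with $n\ge2$ the multiplicities can be unbounded. For nonlinearities without derivatives there is an extensive theory, see \cite{B,EK,BB,D,BM}. With derivatives, the known results use a special structure. Examples are the Kirchhoff equation \cite{CM}, the Euler equations \cite{BaM} and travelling gravity water waves \cite{FMT}. For Schr\"odinger equations, You and Yuan \cite{YY} recently found solutions of travelling wave type, with at most $n$ frequencies, for a quasi-linear model. Their introduction also reviews work on periodic solutions for perturbations containing a fractional derivative. We know of no existence or stability theorem in dimension $n\ge 2$ for a general Hamiltonian nonlinearity containing $\nabla u$, even under periodic forcing. This paper proves one.

Let $\T^n=\R^n/\Gamma$ be any flat torus. Identify $\C$ with $\R^2$ and write $u\cdot v=\operatorname{Re}u\bar v$. We study
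\begin{equation}\label{eq}
iu_t=\nabla_uH,\qquad H=\int_{\T^n}\Big(\frac12\sum_{a=1}^n\partial_au\cdot g\,\partial_au+\frac m2|u|^2+G\Big)dx,
\end{equation}
where $\nabla_u$ is the real $L^2$ gradient, $c\in\R^n$ is fixed, and
\[
g=g(\e,\omega t,x-ct,u),\qquad G=G(\e,\omega t,x-ct,u,\nabla u).
\]
Both functions are $C^\infty$ for small $(\e,u)$ and $2\pi$-periodic in $\f=\omega t$.

There are two obstacles. First, a perturbation of order one makes singular all the sites with $\big|\omega\ell+|\xi|^2\big|\lesssim\e|\xi|$. These do not separate into small clusters, as the methods of \cite{B,BB,D} require. Second, near a hyperplane $\xi\cdot k=0$ a first order term with variable coefficients survives averaging. Hence the reduction to constant coefficients used in \cite{F} is not available. We proceed as follows.

\smallskip
{\bf Regularization.} We conjugate the linearized operator, up to a smoothing remainder, to one that preserves a partition of the frequencies into approximately dyadic shells. The first change of variables is the first step of \cite{FP,F}. The remaining ones are a version, with finite regularity, parameters and complex conjugation, of the resonant normal form of Parnovski--Sobolev \cite{PS} and Bambusi--Langella--Montalto \cite{BLM}. The latter authors used it to bound linear Sobolev norms by $t^{\epsilon}$. Delort \cite{D} used a paradifferential block reduction for periodic solutions when the nonlinearity has no derivatives.

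\smallskip
{\bf Inversion of the linearized operator.} The shells provide a Sobolev weight that almost commutes with the linearized operator. This turns an $L^2$ bound on the inverse into tame bounds, with no information about what happens inside a shell.

\smallskip
{\bf Measure estimates and stability.} The $L^2$ bound holds for most $\omega$ by monotonicity of eigenvalues, as in \cite{BB}. For stability we exclude collisions of opposite Krein signature \cite{YS}, and resonances between distant shells, in the spirit of \cite{FMSS}. Resonances between neighbouring shells are allowed.

\begin{hypo}\label{h1}
The real $2\times2$ matrix $g$ is symmetric and positive, with $\det g\equiv1$. The function $G$ is real and affine in $\nabla u$.
\end{hypo}

\begin{hypo}\label{h2}
One has $m>|c|^2/4$. For $\e=0$, the matrix $g$ is the identity at $u=0$, and $G=O(|u|^3+|\nabla u|^3)$ at the origin.
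\end{hypo}

\begin{theorem}\label{T1}
Assume Hypotheses \ref{h1} and \ref{h2}. Fix $s\ge0$ and a compact interval $I\subset(0,\infty)$. There are $\e_0,\mathtt a,C>0$ with the following property. For $0<\e\le\e_0$ there is a closed set $\mathcal G_\e\subset I$, with $|I\setminus\mathcal G_\e|\le\e^{\mathtt a}$, such that for $\omega\in\mathcal G_\e$ equation \eqref{eq} has a solution $u(\omega t,x-ct)$ with
\[
u\in C^\infty(\T\times\T^n),\qquad \|u\|_{H^s(\T\times\T^n)}\le\e^{\mathtt a}.
\]
The map $\omega\mapsto u\in H^s$ is Lipschitz. The solution is \emph{linearly stable}: every solution $h$ of the linearized equation satisfies
\[
\sup_{t\in\R}\|h(t)\|_{H^s(\T^n)}\le C\|h(0)\|_{H^s(\T^n)}.
\]
\end{theorem}

No condition on the lattice $\Gamma$ and no non-degeneracy of the nonlinearity is needed. For $g=1$ the theorem covers the Hamiltonian equations
\[
iu_t=-\Delta u+mu+\e\big(f(\omega t,x,u)+i\,b(\omega t,x,u)\cdot\nabla u\big),\qquad b\in\R^n .
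\]
If $g$ depends on $u$, the equation is quasi-linear. An example is the driven Landau--Lifshitz equation
\[
\mathbf m_t=\mathbf m\times\big(\Delta\mathbf m+m\,e_3+\e\,\mathbf h(\omega t,x-ct)\big),\qquad \mathbf m\in S^2 .
\]
In the chart $\mathbf m=(\sqrt{1-|u|^2/4}\,u,\ 1-|u|^2/2)$ it has the form \eqref{eq}, and $\det g=1$ because the chart preserves area.

The method also gives free oscillations.

\begin{theorem}\label{T2}
Let $c=0$ and $m>0$. Let $g,G$ be independent of $(\e,\f)$ and satisfy Hypothesis \ref{h1}, with $g=1+O(|u|^2)$ and $G=O(|u|^4+|\nabla u|^4)$. Assume that $|\xi|^2/m\notin\Z$ for every nonzero frequency $\xi$ of $\T^n$. Assume also that the mean $\beta$, over $(x,\theta)$, of the quartic part of $G$ at $(x,e^{i\theta},0)$ is nonzero. Then \eqref{eq} has smooth $2\pi/\omega$-periodic solutions
\[
u=re^{-i\omega t}+O(r^3),\qquad \omega=m+4\beta r^2+O(r^3),
\]
for a set of amplitudes $r>0$ of density one at $r=0$.
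\end{theorem}

Two cases treated in \cite{F} for $n=1$ are not covered here. The condition $\det g=1$ keeps the eigenvalues of the principal symbol unperturbed, and without it our normal form gains nothing. Moreover, we allow only one frequency in the moving frame. This is used to deduce time regularity from space regularity, and to apply Floquet theory.

\section{Functional setting and scheme of the proof}

\subsection{Scale of Sobolev spaces}

Let $\Gamma^*$ be the lattice of frequencies of $\T^n$, and put $D=-i\nabla$. For $u=\sum u_{\ell,\xi}e^{i(\ell\f+\xi\cdot x)}$ set $\jb{\ell,\xi}=(1+|\ell|+|\xi|^2)^{1/2}$ and
\[
\|u\|_\s^2=\sum\jb{\ell,\xi}^{2\s}|u_{\ell,\xi}|^2,\qquad |u|_\s^2=\sum\jb{\xi}^{2\s}|u_{\ell,\xi}|^2 .
\]
Integrals are normalized. We fix
\[
s_0=n+2,\qquad \tau=n+5,\qquad M=40\tau+\lceil s\rceil .
\]
Then $\sum|u_{\ell,\xi}|\le C\|u\|_{s_0-1}$. The norm $\|\cdot\|_\s$ is equivalent to that of $L^2_\f H^\s_x\cap L^2_xH_\f^{\s/2}$. Hence the usual tame estimates for products and compositions hold: apply them in each variable separately. The projections on $|\xi|\le N$ and on $\jb{\ell,\xi}\le N$ are denoted by $\Pi_N$ and $\Sigma_N$.

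Our parameter is $\la=1/\omega$, in a compact interval $\Lambda$. Unless $\la$ is said to be fixed, the norm of a family defined on a closed subset of $\Lambda$ means its supremum plus $\kappa$ times its Lipschitz seminorm. Here $\kappa=1$, except in Section \ref{aut}, where $\kappa<1$. Families extend to $\Lambda$ with the same norm, by linear interpolation in the gaps.

For operators on $L^2(\T^n)$ depending on $\f$, the symbol $\|\cdot\|$ is the supremum in $\f$ of the operator norm. An operator is \emph{local} if its matrix entries between frequencies $\zeta,\zeta'$ vanish unless $C^{-1}\le\jb\zeta/\jb{\zeta'}\le C$. A local operator has \emph{order} $\rho$ if $A\jb D^{-\rho}$ is bounded. It then maps $H^{\s+\rho}(\T^n)$ to $H^\s(\T^n)$ for every real $\s$.

\subsection{Hamiltonian structure}

Operators are real-linear. Transposition and symmetry refer to the real scalar product $\jb{\cdot,\cdot}$, and $\CC$ is complex conjugation. \emph{Hermitian} means symmetric and complex-linear. An invertible $\Phi$ is \emph{symplectic} if $\Phi^Ti\Phi=i$.

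In the moving frame we must solve
\[
\FF(u):=-i\partial_\f u+\la\,(\nabla_uH-c\cdot Du)=0 .
\]
Put $d(\xi)=|\xi|^2-c\cdot\xi+m$, so that $d(\xi)\ge C^{-1}\jb\xi^2$.

\begin{lemma}\label{lin}
Let $T=g^{-1/2}$, evaluated along $u$. Then
\begin{equation}\label{L}
\begin{gathered}
L:=T\FF'(u)T=-i\partial_\f+\la d(D)+P,\\
P=i\big(b\cdot\nabla+\tfrac12\operatorname{div}b\big)+V+W\CC,
\end{gathered}
\end{equation}
where $b,V$ are real functions and $W$ is a complex one. Let $\|P\|_\s$ be the sum of their norms. If $\e$ and $\|u\|_{s_0+2}$ are small, then for $\s\ge s_0$
\begin{equation}\label{tame}
\|T^{\pm1}-1\|_\s+\|P\|_\s+\|\FF(u)\|_\s\le C_\s(\e+\|u\|_{\s+2}).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\FF'(u)$ is symmetric, and its second order part is $-\la g\Delta$. We have $TgT=1$, and $TiT=i$ because $\det T=1$. So $P$ is a symmetric differential operator of first order in $x$ alone. Its first order coefficients are antisymmetric $2\times2$ matrices, that is, real multiples of $i$. This gives \eqref{L}. The coefficients are smooth functions of $u,u_\f,\nabla u,\nabla^2u$ and vanish when $\e=0$, $u=0$. This gives \eqref{tame}.
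\end{proof}

\subsection{Scheme of the proof}

\begin{proposition}[\bf Regularization]\label{reg}
There are $s_1\ge 2s+s_0+1$, radii $R_j=2^jR_0$, and a partition $\Gamma^*=\bigcup_{j\ge0}\Omega_j$ with
\[
\Omega_0\subset\{|\zeta|\le1.1R_0\},\qquad \Omega_j\subset\{R_j/2<|\zeta|\le1.1R_j\}\quad(j\ge1),
\]
with the following property. Let $p_j$ be the projection on $\Omega_j$, and let $\|P\|_{s_1}\le\eta\le1$. Then there are a symmetric operator $P^\flat$ and a periodic symplectic family $\Phi(\f,\la)$ such that
\begin{equation}\label{nf}
\Phi^T(L-P^\flat)\Phi=-i\partial_\f+\la d(D)+Z+R^\sharp .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\Phi^{\pm1}$ are local and bounded, uniformly in $\f$ and $\la$.
\item[(ii)] $Z$ is Hermitian, commutes with every $p_j$, and $\|Z\jb D^{-1}\|\le C\eta$.
\item[(iii)] $R^\sharp$ is local, and $\|\jb D^MA\jb D^M\|\le C\eta$ for $A=R^\sharp,\ P^\flat,\ \Phi^TP^\flat\Phi$.
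\item[(iv)] For fixed $\la$ and $\s\ge0$,
$|P^\flat h|_\s\le C_\s(|h|_{\s-M}+\|P\|_{\s+1}\|h\|_{s_0})$.
\end{itemize}
\end{proposition}

\begin{proposition}[\bf Stability]\label{stab}
Let $P$ be defined on $\Lambda$, with $\|P\|_{s_1}\le\eta$ and $\eta$ small. There is a closed set $\mathcal O\subset\Lambda$, with $|\Lambda\setminus\mathcal O|\le C\eta^{1/10}$, such that for $\la\in\mathcal O$ the evolution equation $Lh=0$, $\f\in\R$, has a propagator that is uniformly bounded on $H^s(\T^n)$.
\end{proposition}

Let $L_N=\Pi_NL\Pi_N$, acting on $2\pi$-periodic functions in the range of $\Pi_N$.

\begin{proposition}[\bf Inversion]\label{inv}
There is $\mu=\mu(n)$ with the following property. Suppose that $u$ is smooth, that $\e$ and $\|u\|_{s_1+2}$ are small, and that
\begin{equation}\label{gap}
\|L_N^{-1}\|_{L^2\to L^2}\le N^\tau
\end{equation}
for each $\la$ in a closed set. Then on that set, for all $\s\ge s_0$,
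\begin{equation}\label{tameinv}
\|L_N^{-1}f\|_\s\le C_\s N^{\mu+\s/20}\big(\|f\|_\s+(1+\|u\|_{\s+3})\|f\|_{s_0}\big).
\end{equation}
\end{proposition}

\begin{proposition}[\bf Nash--Moser scheme]\label{NM}
There is $A>0$ such that the following holds for large $N_0$ and small $\e$. Put $N_\nu=N_0^{(3/2)^\nu}$. Let $u_0$ be a family on $\Lambda_0=\Lambda$ with
\[
\|u_0\|_\s\le C_\s N_0^{-1}\ \text{ for all }\s,\qquad \|\FF(u_0)\|_{s_0}\le N_0^{-A}.
\]
Then there are smooth functions $u_\nu$, defined for $\la\in\Lambda_\nu$, where
\[
\Lambda_{\nu+1}=\{\la\in\Lambda_\nu:\ \eqref{gap}\text{ holds with }u=u_\nu,\ N=N_\nu\},
\]
such that $\|u_{\nu+1}-u_\nu\|_{s_1+2}\le N_\nu^{-5}$. On $\Lambda_\infty=\bigcap\Lambda_\nu$ they converge in $C^\infty$ to a zero of $\FF$.
\end{proposition}

\begin{proposition}[\bf Measure estimates]\label{meas}
If $\kappa=1$, then $|\Lambda_\nu\setminus\Lambda_{\nu+1}|\le CN_\nu^{-3}$.
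\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

Take $u_0=0$ and $N_0=\e^{-1/(A+1)}$. Propositions \ref{NM} and \ref{meas} give a smooth solution $u$ for $\la\in\Lambda_\infty$, with $\|u\|_{s_1+2}\le CN_0^{-5}$ and $|\Lambda\setminus\Lambda_\infty|\le CN_0^{-3}$. Extend the corresponding $P$ to $\Lambda$. By \eqref{tame}, Proposition \ref{stab} applies with $\eta=N_0^{-1}$. Multiplication by $T^{\pm1}$ is bounded on $H^s(\T^n)$, and the change of frame is an isometry. The theorem follows with $\mathcal G_\e=\{1/\la:\la\in\Lambda_\infty\cap\mathcal O\}$. \qed

\section{Regularization of the linearized operator}

We prove Proposition \ref{reg}. Put $\delta=1/(20(n+1)^2)$. Let $\psi$ be an even smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\paragraph{Step 1. Symbols.}
To functions $a_{\ell,k}(\xi)$, with $(\ell,k)\in\Z\times\Gamma^*$ and $\xi\in\R^n$, associate the Weyl operator
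\[
\Op(a)e^{i\zeta\cdot x}=\sum_{\ell,k}a_{\ell,k}(\zeta+k/2)\,e^{i\ell\f}e^{i(\zeta+k)\cdot x}.
\]
We write $a\in\Sy^\rho$ if $a_{\ell,k}(\xi)$ vanishes unless $|\ell|+|k|\le C\jb\xi^\delta$, and
\[
\sum_{\ell,k}\sup_\xi\jb\xi^{\frac34|\beta|-\rho}|\partial_\xi^\beta a_{\ell,k}(\xi)|\le C_\beta\,\eta\qquad\text{for all }\beta .
\]
The constants may depend on $M$, but not on $P$. The operator $\Op(a)$ is then local of order $\rho$, with norm $O(\eta)$. It is Hermitian if $\overline{a_{\ell,k}}=a_{-\ell,-k}$. The operator $\Op(a)\CC$ is symmetric if $a$ is even in $\xi$.

The product $\Op(a)\Op(a')$ has symbol
\[
\sum_{\ell'+\ell''=\ell,\ k'+k''=k}a_{\ell',k'}(\xi+k''/2)\,a'_{\ell'',k''}(\xi-k'/2).
\]
In each nonzero term $|k'|+|k''|\le C\jb\xi^\delta$. This formula and the mean value theorem give the following rules.
\begin{itemize}
\item For $a\in\Sy^\rho$ and $a'\in\Sy^{\rho'}$, the product has symbol in $\Sy^{\rho+\rho'}$, and the commutator has symbol in $\Sy^{\rho+\rho'-7/10}$.
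\item Differentiation in $\f$, and commutation with $c\cdot D$, raise the order by at most $\delta$. Conjugation by $\CC$ preserves it.
\item A symbol supported in a bounded set of $\xi$ belongs to every $\Sy^\rho$.
\end{itemize}

\paragraph{Step 2. The rough part of the coefficients.}
We have $P=\Op(V-b\cdot\xi)+\Op(W)\CC$. Multiply both symbols by $\psi((|\ell|+|k|)/\jb\xi^\delta)$, and call the resulting operator $P-P^\flat$. Its two symbols belong to $\Sy^1$ and $\Sy^0$.

The entries of $P^\flat$ are bounded by $C|P_{\ell,k}|\jb{\zeta+k/2}$, where $|P_{\ell,k}|$ is the size of the Fourier coefficients of $b,V,W$. They vanish unless $|\ell|+|k|\ge\jb{\zeta+k/2}^\delta$, in which case
\begin{equation}\label{rough}
\jb\zeta+\jb{\zeta+k}\le C(|\ell|+|k|)^{1/\delta}.
\end{equation}
Taking $s_1=2(2M+3)/\delta+s_0$, we obtain
\begin{equation}\label{flat}
\|\jb D^{M+1}P^\flat\jb D^{M+1}\|\le C\eta .
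\end{equation}
To prove (iv), distinguish two cases. If $|k|\le\jb\zeta$, then \eqref{rough} gives
\[
\jb{\zeta+k}^\s\jb{\zeta+k/2}\le C_\s\jb\zeta^{\s-M}(|\ell|+|k|)^{(M+1)/\delta}.
\]
If $|k|>\jb\zeta$, the left side is at most $C_\s\jb k^{\s+1}$. Apply Young's inequality, with the $\ell^1$ norm on $P$ in the first case and on $h$ in the second.

\paragraph{Step 3. Changes of variables.}
We use symmetric generators $F$ of two kinds: $F=\Op(f)$ with $f\in\Sy^{1/5}$, and $F=\Op(f)\CC$ with $f\in\Sy^{-2}$. The symbol $f$ vanishes for $|\xi|$ below a large constant.

By a smooth radial partition of unity, write $F=F'+F''$. Here the symbol of $F'$ vanishes within relative distance $1/10$ of the spheres $|\xi|=4^j$, and that of $F''$ does so near the spheres $|\xi|=2\cdot4^j$. Each piece preserves a sequence of annuli of ratio $4$. We always apply the two pieces one after the other.

For one piece, again called $F$, the flow $\Phi_t=e^{-itF}$ is symplectic and local. It is bounded for $|t|\le1$: it is unitary for the first kind, and $F$ is bounded for the second. By Duhamel's formula on each annulus, its Lipschitz seminorm has order $1/5$.

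Put $\operatorname{ad}A=FiA-AiF$. Then $\frac{d}{dt}\Phi_t^TA\Phi_t=\Phi_t^T(\operatorname{ad}A)\Phi_t$ and $\operatorname{ad}(-i\partial_\f)=-F_\f$. Hence
\begin{equation}\label{Lie}
\Phi_1^TA\Phi_1=\sum_{j=0}^{J}\frac{\operatorname{ad}^jA}{j!}+\int_0^1\frac{(1-t)^J}{J!}\,\Phi_t^T(\operatorname{ad}^{J+1}A)\Phi_t\,dt .
\end{equation}
The map $\operatorname{ad}$ preserves symmetry. For the second kind it lowers the order of any symbol by $2$. For the first kind it acts on complex-linear operators as $i[F,\cdot]$, and lowers their order by $1/2$.

Call a symmetric local operator \emph{negligible} if it has order $-2M-1$ and its Lipschitz seminorm has order $-2M$, both with bounds $O(\eta)$. This class is preserved by $A\mapsto\Phi_t^TA\Phi_t$. In the next two steps the integral in \eqref{Lie} is negligible for large $J$. So is every symbol with bounded support in $\xi$, and we discard such symbols without comment.

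\paragraph{Step 4. Elimination of the anti-linear part.}
Suppose that, up to a negligible term, the operator is
\[
-i\partial_\f+\la d(D)+\Op(a)+\Op(w)\CC,\qquad a\in\Sy^1,\quad w\in\Sy^\rho,\quad \rho\le0 .
\]
For $F=\Op(f)\CC$, the operator $\operatorname{ad}(\la|D|^2)$ is anti-linear, with symbol $-i\la(2|\xi|^2+|k|^2/2)f$. For large $|\xi|$ we take
\[
f=\frac{w}{i\la(2|\xi|^2+|k|^2/2)}\in\Sy^{\rho-2}.
\]
This symbol is even in $\xi$, and it cancels $w$. Every other new term in \eqref{Lie} has order at most $\rho-1$. After finitely many repetitions the anti-linear part is negligible.

\paragraph{Step 5. Elimination of the non-resonant part.}
Call a symbol \emph{resonant} if it is supported in $|\xi\cdot k|\le2\jb\xi^{4/5}$. Suppose that, up to a negligible term, the operator is
\[
-i\partial_\f+\la d(D)+\Op(z)+\Op(a),
\]
with $z\in\Sy^1$ resonant, $a\in\Sy^\rho$, $\rho\le1$, and both Hermitian. Initially $z=0$ and $\rho=1$.

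For $F=\Op(f)$, the symbol of $\operatorname{ad}(\la|D|^2)$ is $-2i\la(\xi\cdot k)f$. Put $\chi=\psi(\xi\cdot k/\jb\xi^{4/5})$, and for large $|\xi|$ take
\[
f=\frac{(1-\chi)\,a}{2i\la\,\xi\cdot k}.
\]
Since $|k|\jb\xi^{-4/5}\le C\jb\xi^{-3/4}$ on the support of $a$, we have $\chi a\in\Sy^\rho$ and $f\in\Sy^{\rho-4/5}$. Both are Hermitian. The non-resonant part $(1-\chi)a$ is cancelled, and we add $\chi a$ to $z$. The other new terms have the following orders.
\begin{itemize}
\item $F_\f$ and $\operatorname{ad}(c\cdot D)$ have order $\rho-\frac45+\delta$.
\item $\operatorname{ad}\Op(z+a)$ has order $1+(\rho-\frac45)-\frac7{10}=\rho-\frac12$.
\item The iterated brackets have order at most $\rho-\frac12$. The same holds for the brackets of $F''$ with the terms created by $F'$.
\end{itemize}
So $\rho$ decreases by $1/2$. After finitely many repetitions we reach \eqref{nf}, with $Z=\Op(z)$ resonant and $R^\sharp$ negligible.

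The map $\Phi$ is the product of the flows used, which gives (i). Its Lipschitz seminorm has order $1/5$, so (iii) follows from \eqref{flat}.

\paragraph{Step 6. The shells.}
Join $\zeta$ to $\zeta+k$ if $\xi=\zeta+k/2$ satisfies $|k|\le C\jb\xi^\delta$ and $|\xi\cdot k|\le2\jb\xi^{4/5}$, where $C$ is the support constant of $z$. The operator $Z$ preserves each component of this graph.

For a path inside $\{|\zeta|\le2R\}$, Lemma \ref{chain} applies with $B=C'R^\delta$ and $K=C'R^{4/5}$. If $R$ is large, the diameter of the path is therefore at most $R^{9/10}$. Consequently the union $U_j$ of the components that meet $\{|\zeta|\le R_j\}$ is contained in $\{|\zeta|\le1.1R_j\}$, provided $R_0$ is large. Take $\Omega_0=U_0$ and $\Omega_j=U_j\setminus U_{j-1}$. This proves (ii) and completes the proof. \qed

\section{Linear stability}

We prove Proposition \ref{stab}. Setting $h=\Phi v$, the equation becomes
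\begin{equation}\label{ev}
i\partial_\f v=(A^0+R)v,\qquad A^0=\la d(D)+Z,\quad R=R^\sharp+\Phi^TP^\flat\Phi .
\end{equation}
The flow of $A^0$ is unitary on each shell, and $R$ is bounded on $L^2$ and on $H^s$. So \eqref{ev} has a propagator $U(\f)$ on these spaces, bounded for $|\f|\le2\pi$.

Put $Q_j=p_0+\dots+p_j$, and let $E_j$ be its range, so that $\dim E_j\le C2^{nj}$. For a periodic Hermitian matrix $A(\f)$, the \emph{Floquet exponents} $\theta$ are the eigenvalues of $-i\partial_\f+A$. The eigenvalues of the monodromy of $iv'=Av$ are the numbers $e^{-2\pi i\theta}$.

\subsection{Reduction of the truncated systems}

Put $K_j=\eta^{-1/10}2^{(2n+3)j}$. We construct decreasing closed sets $\mathcal O_j$. On $\mathcal O_j$ we construct a periodic symplectic map $\Psi_j$ of $E_j$ that transforms the truncation $Q_j(A^0+R)Q_j$ into a Hermitian matrix $A_j=A^0Q_j+Y_j$, with
\begin{equation}\label{ind}
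\|\Psi_j-1\|+\|Y_j\|\le C\eta^{1/4}.
\end{equation}
Start from $E_{-1}=\{0\}$ and $\mathcal O_{-1}=\Lambda$. Let $\mathcal O_j$ consist of the $\la\in\mathcal O_{j-1}$ such that:
\begin{itemize}
\item[(a)] $\dist(\theta+\theta',\Z)\ge K_j^{-1}$ for all exponents $\theta,\theta'$ of $A_{j-1}\oplus A^0p_j$;
\item[(b)] if $j\ge3$, $\dist(\theta\pm\theta',\Z)\ge K_j^{-1}$ for all exponents $\theta$ of $A^0p_j$ and $\theta'$ of $A_{j-3}$.
\end{itemize}
The map $\Psi_{j-1}\oplus1$ transforms the $j$-th truncation into $A_{j-1}\oplus A^0p_j$ plus a symmetric term. By Proposition \ref{reg}(iii), this term has norm
\[
\rho_j\le C\eta2^{-Mj}\le K_j^{-8}.
\]
By (a), Lemma \ref{Ric} applies and defines $\Psi_j$ and $A_j$. The corrections have size at most $K_j^7\rho_j\le\eta^{1/4}2^{-j}$. They are summable, which gives \eqref{ind}.

To estimate the measure, extend the $Y_j$ to $\Lambda$ and use Lemma \ref{eig}. For small $\eta$, the exponents in (a) increase with $\la$, with slopes between $C^{-1}$ and $C4^j$. In (b), the slope of $\theta$ is at least $R_j^2/5$ and that of $\theta'$ is at most $R_j^2/10$, if $R_0$ is large. Thus every function $\theta\pm\theta'$ in (a) or (b) has slope between $C^{-1}$ and $C4^j$. Each one excludes a set of measure at most $C4^j/K_j$. Modulo integers there are at most $C4^{nj}$ of them, so
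\[
|\mathcal O_{j-1}\setminus\mathcal O_j|\le C\eta^{1/10}2^{-j}.
\]
We set $\mathcal O=\bigcap\mathcal O_j$.

\subsection{Bounds on the propagator}

Fix $\la\in\mathcal O$, and let $U_j(\f)$ be the propagator of the $j$-th truncation. By \eqref{ind}, $\|U_j(\f)\|\le C$ for all $j$ and all $\f\in\R$. Duhamel's formula gives
\begin{equation}\label{Duh}
\|U(\f)Q_j-U_j(\f)Q_j\|\le C(\f)\,\eta2^{-Mj}.
\end{equation}
Letting $j\to\infty$, we find $\sup_\f\|U(\f)\|_{L^2\to L^2}\le C$. This settles the case $s=0$.

Now write $U=U(2\pi)$, and let $W_j$ be the monodromy of $A^0p_j$. Again by Duhamel's formula, $\|p_jU-W_jp_j\|\le C\eta2^{-Mj}$. For $l\in\Z$ and $j\ge3$ put $X=p_jU^lQ_{j-3}$. Since $U$ commutes with $U^l$, and $\|U^l\|\le C$, this estimate and \eqref{Duh} give
\[
\|W_jX-XU_{j-3}(2\pi)\|\le C\eta2^{-Mj},
\]
uniformly in $l$. The map $\Psi_{j-3}(0)$ conjugates $U_{j-3}(2\pi)$ to the unitary monodromy of $A_{j-3}$. Split $X\Psi_{j-3}(0)$ into its linear and anti-linear parts, and use orthonormal eigenbases. The divisors are then $e^{-2\pi i\theta}-e^{\mp2\pi i\theta'}$, and (b) bounds them from below. Estimating in the Hilbert--Schmidt norm, we get
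\[
\sup_{l\in\Z}\|p_jU^lQ_{j-3}\|\le CK_j\,2^{nj/2}\eta\,2^{-Mj}\le C2^{-(s+1)j}.
\]
Hence, for $s>0$ and with $Q_j=0$ for $j<0$,
\[
\|U^lv\|_{H^s}^2\le C\sum_j4^{sj}\Big(\|(1-Q_{j-3})v\|_{L^2}^2+4^{-(s+1)j}\|v\|_{L^2}^2\Big)\le C\|v\|_{H^s}^2 .
\]
By periodicity $U(\f)$ is bounded on $H^s$ for all real $\f$. So are $\Phi^{\pm1}$, and the proposition follows. \qed

\section{Inversion of the linearized operator}

\subsection{Proof of Proposition \ref{inv}}

First fix $\la$, and let $h=L_N^{-1}f$.

\emph{Time regularity.} On the modes with $|\ell|\le C\jb\xi^2$ the norms $\|\cdot\|_\s$ and $|\cdot|_\s$ are equivalent. On the other modes, $|\ell+\la d(\xi)|\ge C^{-1}\jb{\ell,\xi}^2$. Hence
\[
\|h\|_\s\le C_\s\big(|h|_\s+\|f\|_{\s}+\|Ph\|_{\s-2}\big).
\]
We have $\|Ph\|_{\s-2}\le C_\s(\|h\|_{\s-1}+\|P\|_\s\|h\|_{s_0})$, and $\|h\|_{\s-1}$ can be absorbed by interpolation. Thus
\begin{equation}\label{time}
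\|h\|_\s\le C_\s\big(|h|_\s+\|f\|_\s+\|P\|_\s\|h\|_{s_0}\big).
\end{equation}
For $\s=s_0$ the last term is absorbed as well. Since $|h|_{s_0}\le CN^{s_0}|h|_0$, condition \eqref{gap} gives
\begin{equation}\label{low}
\|h\|_{s_0}\le CN^{\tau+s_0}\|f\|_{s_0}.
\end{equation}

\emph{Space regularity.} Let $w$ be the Fourier multiplier equal to $\min(R_j,N/C_1)^\s$ on $\Omega_j$, and put
\[
\WW=\Phi\,w\,\Phi^{-1}.
\]
The multiplier $w-(N/C_1)^\s$ is supported in $|\zeta|\le1.1N/C_1$, and $\Phi^{\pm1}$ are local. So $\WW$ commutes with $\Pi_N$ if $C_1$ is large. Locality also shows that $\WW$ has order $\s$, and that $|h|_\s\le C_\s|\WW h|_0$ on the range of $\Pi_N$.

Since $\Phi$ is symplectic, \eqref{nf} reads
\[
\Phi^{-1}\,i(L-P^\flat)\,\Phi=\partial_\f+i\big(\la d(D)+Z+R^\sharp\big).
\]
The multiplier $w$ commutes with every term on the right except $iR^\sharp$. Therefore
\[
[iL,\WW]=\Phi\,[iR^\sharp,w]\,\Phi^{-1}+[iP^\flat,\WW].
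\]
By Proposition \ref{reg}(iii) and (iv),
\[
|[iL,\WW]h|_0\le C_\s\big(|h|_{\s-M}+\|P\|_{\s+1}\|h\|_{s_0}\big).
\]
Now $iL_N\WW h=\WW if+\Pi_N[iL,\WW]h$, so \eqref{gap} gives
\[
|h|_\s\le C_\s N^\tau\big(|f|_\s+|h|_{\s-M}+\|P\|_{\s+1}\|h\|_{s_0}\big).
\]
By interpolation,
\[
C_\s N^\tau|h|_{\s-M}\le\tfrac12|h|_\s+C'_\s N^{\tau+\tau\s/M}|h|_0 .
\]
Together with \eqref{time} and \eqref{low}, and since $M\ge40\tau$, this yields
\begin{equation}\label{fixed}
\|h\|_\s\le C_\s N^{2\tau+s_0+\s/40}\big(\|f\|_\s+\|P\|_{\s+1}\|f\|_{s_0}\big).
\end{equation}

\emph{Dependence on $\la$.} Use the identity
\[
L_N^{-1}(\la)-L_N^{-1}(\la')=L_N^{-1}(\la)\big(L_N(\la')-L_N(\la)\big)L_N^{-1}(\la').
\]
The middle factor contains at most two derivatives in $x$, which cost $N^2$. Applying \eqref{fixed} and \eqref{low} twice, and then \eqref{tame}, we obtain \eqref{tameinv} with $\mu=4\tau+2s_0+2$. \qed

\subsection{Proof of Proposition \ref{NM}}

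Let $T,P,L$ be evaluated at $u_\nu$, and put $N=N_\nu$ and $f_\nu=\FF(u_\nu)$. On $\Lambda_{\nu+1}$ define
\[
v=-L_N^{-1}\Pi_NTf_\nu,\qquad h_\nu=\Sigma_N(Tv),\qquad u_{\nu+1}=u_\nu+h_\nu .
\]
Then
\[
f_{\nu+1}=T^{-1}(1-\Pi_N)(Tf_\nu+Pv)-\FF'(u_\nu)(1-\Sigma_N)Tv+q,
\]
where the Taylor remainder satisfies $\|q\|_{s_0}\le C\|h_\nu\|_{s_0+2}^2$.

Put $a_\nu=\|f_\nu\|_{s_0}$, $B_\nu=1+\|u_\nu\|_{\s+3}$ and $\mu_1=2\mu+2s_0+4$. As long as $\|u_\nu\|_{s_1+2}$ is small, \eqref{tame} and \eqref{tameinv} give, for every $\s\ge s_0+2$,
\begin{align}
\|h_\nu\|_\s&\le C_\s N_\nu^{\mu+\s}a_\nu,\label{hn}\\
B_{\nu+1}&\le C_\s N_\nu^{\mu_1+\s/20}B_\nu,\notag\\
a_{\nu+1}&\le C_\s N_\nu^{\mu_1-19\s/20}B_\nu+CN_\nu^{\mu_1}a_\nu^2 .\notag
\end{align}
Since $N_0\cdots N_{\nu-1}\le N_\nu^2$, the second line gives $B_\nu\le C_\s N_\nu^{2\mu_1+1+\s/10}$. Hence
\begin{equation}\label{rec}
a_{\nu+1}\le C_\s N_\nu^{3\mu_1+1-17\s/20}+CN_\nu^{\mu_1}a_\nu^2 .
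\end{equation}
Take $A=2\mu_1+s_1+8$. Then fix $\s$ large, and finally $N_0$ large. By \eqref{rec}, $a_\nu\le N_\nu^{-A}$ implies $a_{\nu+1}\le N_{\nu+1}^{-A}$. By \eqref{hn}, $\|h_\nu\|_{s_1+2}\le N_\nu^{-5}$. This closes the induction.

It remains to prove smoothness. Put $\alpha=\liminf(-\log a_\nu/\log N_\nu)$, so that $\alpha\ge A$. Inequality \eqref{rec} holds for every $\s$, and therefore $\frac32\alpha\ge2\alpha-\mu_1$. As $A>2\mu_1$, this forces $\alpha=\infty$. By \eqref{hn}, the series $\sum h_\nu$ converges in every norm. \qed

\section{Measure estimates}

We prove Proposition \ref{meas}. Extend $P(u_\nu)$ to $\Lambda$, and put $N=N_\nu$. The Lipschitz norm of $P$ is small and $P$ has order one, while $d(\xi)\ge C^{-1}\jb\xi^2$. Hence, as quadratic forms,
\[
L_N(\la)-L_N(\la')\ge C^{-1}(\la-\la')\qquad\text{for }\la>\la' .
\]
The operator $L_N+i\partial_\f$ has norm at most $CN^2$, and acts on functions with values in a space of dimension at most $CN^n$. By Lemma \ref{eig}, at most $CN^{n+2}$ eigenvalue branches of $L_N$ meet $[-1,1]$, and each has slope at least $C^{-1}$. The set where \eqref{gap} fails therefore has measure at most $CN^{n+2-\tau}=CN^{-3}$. \qed

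\section{The autonomous case}\label{aut}

We prove Theorem \ref{T2}, taking $s=\e=0$. Put $\ee=e^{-i\f}$ and $\la_0=1/m$. By assumption, the kernel of $L_0=-i\partial_\f+\la_0d(D)$ is $\C\ee$. As $H$ is autonomous,
\begin{equation}\label{noether}
\jb{\FF(u),\partial_\f u}=0\qquad\text{for all }u .
\end{equation}

\paragraph{Approximate solutions.}
We solve $\FF=0$ up to an error $O(r^{A+1})$ by finite sums
\[
u_0=r\ee+\sum_{j\ge3}r^jw_j,\qquad \la=\la_0+\sum_{j\ge2}r^j\la_j,\qquad w_j\perp\C\ee .
\]
At order $r^j$ the equation is $L_0w_j+m\la_{j-1}\ee=f_j$. Here $f_j$ depends on the previous terms, is smooth in $x$, and is a trigonometric polynomial in $\f$. By \eqref{noether}, $f_j\perp i\ee$. The choice of $\la_{j-1}$ removes the component along $\ee$. Then $w_j$ is found by solving finitely many elliptic equations. Order three gives $\la_2=-4\beta/m^2\ne0$.

For small $\alpha$, let $r\in[\alpha,2\alpha]$. Then $\la$ ranges over an interval $\Lambda$ of length comparable to $\alpha^2$, and $|dr/d\la|\le C/\alpha$. We take $\kappa=\alpha^2$ and $N_0=1/\alpha$, so that $u_0$ satisfies the assumptions of Proposition \ref{NM}.

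\paragraph{Fixing the phase.}
We run the scheme for $\widetilde\FF(u)=\FF(u)+\jb{u,i\ee}i\ee$, which agrees with $\FF$ at $u_0$. This replaces $L$ by $\widetilde L=L+E$, where $Eh=\jb{h,Ti\ee}Ti\ee$. In the notation of the proof of Proposition \ref{inv},
\[
\|Eh\|_\s+|E\WW h|_0\le C_\s(1+\|u\|_{\s+3})|h|_0 .
\]
This is no worse than the terms already present there. So Propositions \ref{inv} and \ref{NM} hold for $\widetilde L$ and $\widetilde\FF$, with the same proofs and uniformly in $\kappa\le1$.

The resulting zero of $\widetilde\FF$ is $u=r\ee+O(r^3)$. By \eqref{noether}, $\jb{u,i\ee}\jb{i\ee,\partial_\f u}=0$. The second factor is $-r+O(r^3)\neq0$. Hence $\jb{u,i\ee}=0$ and $\FF(u)=0$.

\paragraph{Measure estimates.}
Extend $u_\nu-u_0$ to $\Lambda$. It is $O(\alpha^5)$, with Lipschitz constant $O(\alpha^3)$. The coefficients of $P$ and $T-1$ vanish quadratically at $u=0$. They are therefore $O(\alpha^2)$, and their $\la$-derivatives are $O(1)$. Thus, for almost every $\la$ and for $|h|_0=1$,
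\begin{equation}\label{der}
\jb{\partial_\la\widetilde L\,h,h}\ge\tfrac12|\nabla h|_0^2-C .
\end{equation}
Let $h$ be a unit eigenvector of $\widetilde L_N$, $N=N_\nu$, whose eigenvalue is at most $N^{-\tau}\le\alpha^5$ in modulus. We claim that $|\Pi_Kh|_0\le1/2$, for any fixed large $K$ and for $\alpha$ small in terms of $K$.

On the range of $\Pi_K$, the operator $L_0+\jb{\cdot,i\ee}i\ee$ has kernel $\R\ee$ and a bounded inverse on its orthogonal complement. Projecting the eigenvalue equation gives
\[
\Pi_Kh=\jb{h,\ee}\ee+O_K(\alpha^2).
\]
Next, $|\widetilde L\ee|_1\le C\alpha^2$, and
\[
\jb{\widetilde L\ee,\ee}=\la m-1+12\la_0\beta r^2+O(r^3)=8\beta r^2/m+O(r^3).
\]
Pairing the eigenvalue equation with $\ee$, we find
\[
\alpha^2|\jb{h,\ee}|\le C\alpha^2/K+C_K\alpha^3 .
\]
This proves the claim.

For large $K$, the claim makes the right side of \eqref{der} at least $1$. By Lemma \ref{eig}, each eigenvalue branch has slope at least $1$ while it lies in $[-N^{-\tau},N^{-\tau}]$. So it stays there for a set of $\la$ of measure at most $2N^{-\tau}$. Counting branches as before, we obtain
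\[
|\Lambda\setminus\Lambda_\infty|\le C\sum_\nu N_\nu^{-3}\le C\alpha^3\le C\alpha|\Lambda| .
\]
Taking the union over dyadic $\alpha$ proves Theorem \ref{T2}. \qed

\appendix
\section{Technical lemmata}

The first lemma is a form of the Nekhoroshev-type geometric argument used in \cite{PS,BLM}.

\begin{lemma}\label{chain}
Let $B$ be large in terms of $\Gamma$, and let $K\ge B^2$. Consider a finite path in $\Gamma^*$ whose steps $\zeta\to\zeta+k$ satisfy $|k|\le B$ and $|\zeta\cdot k|\le K$, and whose reversed steps do too. Then its diameter is at most $B^{n(n+2)}K$.
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_r$ be independent lattice vectors of length at most $B$, spanning a space $E$. The volume they span is bounded below, since $\bigwedge^r\Gamma^*$ is discrete. By Cramer's rule, the orthogonal projection $\pi_E$ satisfies
\begin{equation}\label{cramer}
|\pi_Ev|\le B^n\max_i|v\cdot k_i|\qquad(v\in\R^n).
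\end{equation}
We show by induction on $r$ that a path whose steps span a space of dimension at most $r$ has diameter at most $\rho_r=B^{r(n+2)}K$. The case $r=0$ is trivial.

Suppose that the steps span a space $E$ of dimension $r$ and that the diameter exceeds $\rho_r$. Some point $\zeta_*$ of the path has $|\pi_E\zeta_*|\ge\rho_r/2$, and some other point is at distance at least $\rho_r/2$ from it. Follow the path from $\zeta_*$ towards that point, until its distance from $\zeta_*$ first exceeds $\rho_{r-1}$. By the inductive hypothesis, the steps of this subpath span $E$. Each of them satisfies $|\zeta_*\cdot k|\le K+B\rho_{r-1}$. Then \eqref{cramer} gives $|\pi_E\zeta_*|\le2B^{n+1}\rho_{r-1}<\rho_r/2$, a contradiction.
\end{proof}

The next lemma is standard perturbation theory for self-adjoint operators with compact resolvent \cite[Chapter VII]{Ka}. It follows by differentiating the eigenvalues along segments of bounded perturbations.

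\begin{lemma}\label{eig}
Let $B(\la)$, $\la\in\Lambda$, be a Lipschitz family of bounded symmetric operators on $L^2(\T;\C^\nu)$. The eigenvalues of $-i\partial_\f+B(\la)$, in increasing order, form Lipschitz branches $\theta_j(\la)$, $j\in\Z$. At most $C\nu(1+\sup_\la\|B(\la)\|)$ of them meet $[-1,1]$. If
\[
\gamma_1(\la-\la')\le B(\la)-B(\la')\le\gamma_2(\la-\la')\qquad\text{for }\la>\la',
\]
then each branch satisfies the same inequalities. Where $B$ and $\theta_j$ are differentiable, $\theta_j'=\jb{B'h,h}$ for some unit eigenvector $h$.
\end{lemma}

The last lemma is a quantitative form of Krein's stability theorem \cite{YS}.

\begin{lemma}\label{Ric}
Let $K$ be large and $\nu\le K$. Let $A(\f,\la)$ be Hermitian and $B(\f,\la)$ symmetric on $\C^\nu$, both continuous and periodic in $\f$, with $\|A\|\le K$ and $\|B\|\le\rho\le K^{-8}$. Suppose that $\dist(\theta+\theta',\Z)\ge K^{-1}$ for all Floquet exponents $\theta,\theta'$ of $A$. Then there is a periodic symplectic map $\Psi$ such that
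\[
\Psi^T(-i\partial_\f+A+B)\Psi=-i\partial_\f+A_+,
\]
where $A_+$ is Hermitian and $\|\Psi-1\|+\|A_+-A\|\le K^7\rho$.
\end{lemma}

\begin{proof}
Write $B=B_1+B_2\CC$, with $B_1$ Hermitian and $B_2$ a complex symmetric matrix. We look for a periodic complex symmetric matrix $X$ solving
\begin{equation}\label{ric}
iX'-AX-X\bar A=B_1X+X\bar B_1+B_2+X\bar B_2X .
\end{equation}
The flow of the left side is unitary for the Hilbert--Schmidt norm, and its monodromy has eigenvalues $e^{-2\pi i(\theta+\theta')}$. On periodic functions, the left side therefore has an inverse of norm at most $CK$ for fixed $\la$. By the resolvent identity, the Lipschitz norm of this inverse is at most $CK^3$. The contraction principle gives a solution with $\|X\|\le CK^4\rho$, and \eqref{ric} gives $\|X'\|\le CK^5\rho$.

By \eqref{ric}, the substitution $v=w+X\bar w$ turns $iv'=(A+B)v$ into the complex-linear equation
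\[
iw'=(A+B_1+B_2\bar X)w .
\]
The operator $Y=X\CC$ is symmetric and anticommutes with $i$. Hence $\Psi=(1+Y)(1-Y^2)^{-1/2}$ is symplectic, and its second factor is complex-linear. The transformed operator $A_+$ is thus both symmetric and complex-linear. The estimates follow from those on $X$ and $X'$.
\end{proof}

\end{document}
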